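\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{customthm}{Theorem}
\renewcommand{\thecustomthm}{\Alph{customthm}}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
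\newcommand{\Ucal}{\mathcal{U}}
\renewcommand{\H}{\mathrm{H}}

\title{Transcendental obstructions to zero-cycles\\ on pencils of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over every number field and for every integer $n\ge 2$, we construct a pencil of torsors under tori whose smooth projective models have points everywhere locally, no non-constant algebraic Brauer class, and index $n$. Linh and Wang proved that the algebraic Brauer group controls the degrees of zero-cycles when a connected linear group acts with a dense orbit. Our examples show that this fails as soon as the orbits have codimension one. The obstruction is invisible to all descent types bound by groups of multiplicative type, and it is detected by a torsor under a projective linear group.
\end{abstract}

\tableofcontents

\section{Introduction}

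\subsection{Context of the problem}

Let $X$ be a smooth projective rationally connected variety over a number field $k$. Its {\em index} is the greatest common divisor of the degrees of its closed points. Conjecture (E) of Colliot-Th\'el\`ene, Sansuc, Kato, and Saito (see \cite{HW16}) predicts that $X$ has a zero-cycle of degree $\delta$ whenever it has a family of local zero-cycles of degree $\delta$ orthogonal to $\Br(X)$. Harpaz and Wittenberg proved this for compactifications of homogeneous spaces of connected linear groups \cite{HW20}. They also proved that Conjecture (E) passes from the fibres to the total space of a rationally connected fibration over $\Pbb^1$ \cite{HW16}. Linh showed that it descends along rationally connected torsors under any linear group \cite{LinhDescent}.

The descent types of \cite{LinhTypes} put abelian and non-abelian descent in one framework. It is natural to ask whether the non-abelian part is needed to compute the index. By the theory of Colliot-Th\'el\`ene and Sansuc, descent under groups of multiplicative type accounts exactly for the algebraic Brauer group $\Br_1(X)$. The question is therefore the following.
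\begin{quote}
If $X$ has a family of local zero-cycles of degree $\delta$ orthogonal to $\Br_1(X)$, does it have a zero-cycle of degree $\delta$?
\end{quote}
For geometrically rational varieties, $\Br_1(X)=\Br(X)$, so a positive answer is part of Conjecture (E). Following a question of Harari, Linh and Wang \cite[Theorem 1.1]{LW} recently gave a positive answer for all homogeneous spaces of connected linear groups, although these can have transcendental Brauer classes. We show that the answer is negative for a one-parameter family of torsors under tori.

Transcendental obstructions to the existence of {\em rational points} have been known since the work of Harari \cite{Harari}, and Linh \cite{LinhTrans} found some on homogeneous spaces. Obstructing zero-cycles is a stronger requirement, because the Brauer class must be controlled over all finite extensions of every completion of $k$. The places dividing the order of the class are the delicate ones. Indeed, Linh and Wang show that on a homogeneous space, points over large extensions at these places cancel any transcendental obstruction to zero-cycles.

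Our construction uses two classical ideas. The first, due to Colliot-Th\'el\`ene and Ojanguren \cite{CTO}, is to make a class unramified by forcing several presentations of it to agree. The second underlies the failure of the Hasse norm principle for bicyclic extensions (see \cite{Sansuc}): where such an extension is unramified, one of its maximal cyclic subextensions splits. We combine two collections of presentations. One makes the class zero at the places outside a finite set $S$. The other makes it equal to a prescribed constant at the places in $S$. Both statements hold over all finite extensions of the completions.

This result falls short of the central questions of the subject. We prove neither Conjecture (E) for all rationally connected varieties nor the descent conjecture for rational points under arbitrary finite groups. Our varieties satisfy Conjecture (E), by \cite{HW16}.

\subsection{Notations and conventions}

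{\em Fields.} All fields, apart from residue fields of finite places, have characteristic $0$. The absolute Galois group of $F$ is $\Gamma_F$. We fix a number field $k$ and an integer $n\ge 2$, and we put $K:=k(t)=k(\Pbb^1)$. Each completion $k_v$ is given an absolute value, which we extend to its finite extensions.

{\em Characters.} For $\psi\in\H^1(K,\Zbb/n)=\Hom(\Gamma_K,\Zbb/n)$, let $R(\psi)\subseteq\Pbb^1_k$ be the branch locus of $\psi$. If $F/k$ is a field extension and $x\in\Pbb^1(F)$ lies outside $R(\psi)$, the specialization of $\psi$ at $x$ is written $\psi(x)\in\H^1(F,\Zbb/n)$.

{\em Brauer groups.} For a smooth geometrically integral variety $X$ over a field $F$, we write $\Br_0(X)$ for the image of $\Br(F)$ and $\Br_1(X)$ for the kernel of $\Br(X)\to\Br(X_{\bar F})$. We refer to \cite{CTS} for residues, purity, Severi--Brauer varieties, and the Brauer--Manin pairing on zero-cycles.

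{\em Cyclic algebras.} For a character $\chi\in\H^1(F,\Zbb/n)$ and $u\in F^\times$, the class of the associated cyclic algebra is $(\chi,u)\in\Br(F)$. Up to a universal sign, it is the cup product of $\chi$ with the Kummer class $(u)\in\H^1(F,\mu_n)$. We use the following standard facts.
\begin{itemize}
\item Let $\nu$ be a discrete valuation on $F$ with residue field $\kappa$ of characteristic $0$. If $\chi$ is unramified with reduction $\bar\chi$, the residue of $(\chi,u)$ is $\pm\nu(u)\bar\chi$.
\item In the same setting, if $u$ is a unit, the residue of $(\chi,u)$ is $\pm\rho\cup(\bar u)$, where $\rho\in\H^0(\kappa,\Zbb/n(-1))$ is the residue of $\chi$.
\item If $F$ is a non-archimedean local field and $\chi$ has order $n$, then $u\mapsto(\chi,u)$ maps $F^\times$ onto $\Br(F)[n]$.
\end{itemize}

\subsection{Statements of the main results}

In \S\ref{sec:Characters}, we construct a finite collection of cyclic covers of $\Pbb^1$, at least one of which splits at each local point. In \S\ref{sec:Pencil}, we attach to them a torsor under a torus and prove the main theorem.

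\begin{customthm}[Theorem \ref{thm:Main}]\label{thm:A}
Let $k$ be a number field and $n\ge2$. There exists a smooth projective geometrically unirational $k$-variety $X$, with a morphism $X\to\Pbb^1_k$ whose generic fibre is birational to a torsor under a torus, such that:
\begin{enumerate}
\item $X(k_v)\neq\varnothing$ for every place $v$ of $k$;
\item $\Br_1(X_L)=\Br_0(X_L)$ for every field extension $L/k$;
\item the index of $X$ is $n$.
\end{enumerate}
Moreover, there is a class $\beta\in\Br(X)$ whose Brauer--Manin pairing with every family of local zero-cycles of degree $\delta$ equals $\delta/n\in\Qbb/\Zbb$.
\end{customthm}

In \S\ref{sec:Consequences}, we draw two consequences. The first shows that the dense orbit cannot be dispensed with in the theorem of Linh and Wang.

\begin{customthm}[Theorem \ref{thm:Orbits}]\label{thm:B}
For every number field $k$ and every $n\ge2$, there exist an integer $N$ and a smooth geometrically integral $k$-variety with an action of $\GL_N$, all of whose orbits have codimension one, such that its smooth compactifications satisfy \textup{(i)}, \textup{(ii)}, and \textup{(iii)} of Theorem \ref{thm:A}.
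\end{customthm}

The second, Proposition \ref{prop:Descent}, compares abelian and non-abelian descent on $X$.

\section{Cyclic covers of the line}\label{sec:Characters}

\subsection{Covers with a prescribed fibre}

Put $k':=k(\mu_n)$. We call a place of $k$ {\em split} if it is finite, does not divide $n$, and splits completely in $k'$. There are infinitely many split places. For each of them, $\H^1(k_v,\Zbb/n)\cong k_v^\times/k_v^{\times n}\cong(\Zbb/n)^2$.

\begin{lemm}\label{lemm:Cover}
Let $v$ be a split place, $\omega\in\H^1(k_v,\Zbb/n)$, and $\Sigma\subseteq\Pbb^1_k$ a finite closed subset. There exists $\psi\in\H^1(K,\Zbb/n)$ with the following properties.
\begin{enumerate}
\item The set $R(\psi)$ is non-empty and disjoint from $\Sigma\cup\{0,1,\infty\}$. The inertia group at each of its geometric points is mapped onto $\Zbb/n$ by $\psi$.
\item We have $\psi(1)=\omega$ in $\H^1(k_v,\Zbb/n)$.
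\item For every place $w$ of $k$, there is a real number $r_w>0$ such that, for every finite extension $F/k_w$ and every $x\in F$ with $|x|\le r_w$, we have $x\notin R(\psi)$ and $\psi(x)=0$.
\end{enumerate}
\end{lemm}
\begin{proof}
Fix a primitive $n$-th root of unity in $k'$. It identifies $\mu_n$ with $\Zbb/n$ over every $k'$-algebra. For $c,d\in k'$, put
\begin{equation*}
g(t):=\frac{1-ct}{1-dt}\in k'(t)^\times,\qquad \psi:=\Cor_{k'(t)/K}\big((g)\big).
\end{equation*}
We require that the $2[k':k]$ images of $c$ and $d$ under the $k$-embeddings $k'\to\bar k$ be distinct and non-zero, and that their inverses avoid $\Sigma\cup\{1\}$. This is a non-empty Zariski open condition on $(c,d)\in(\Res_{k'/k}\mathbb{A}^2)(k)$.

Corestriction along a finite \'etale morphism commutes with base change. Over $\bar k(t)$, the class $\psi$ is therefore a linear combination, with coefficients in $(\Zbb/n)^\times$, of the Kummer classes of the conjugates of $g$. These conjugates have simple zeros and poles, all distinct and outside $\Sigma\cup\{0,1,\infty\}$. This gives (i). For the same reason,
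\begin{equation}\label{eq:Specialization}
\psi(x)=\Cor_{k'\otimes_kF/F}\big((g(x))\big)
\end{equation}
for every field extension $F/k$ and every $x\in F$ outside $R(\psi)$.

The algebra $k'\otimes_kk_v$ is a product of copies of $k_v$, so \eqref{eq:Specialization} writes $\psi(1)$ as a sum indexed by the places of $k'$ above $v$. Take $d$ close to $0$ at all these places. Take $1-c$ close to a representative of $\omega$ at one of them, and $c$ close to $0$ at the others. Weak approximation allows this choice within our Zariski open set. Then (ii) holds.

Finally, let $w$ be any place. The binomial series $(1+y)^{1/n}$ converges on a disc of positive radius, and this radius is the same in all finite extensions of $k_w$. Hence there is $r_w>0$, independent of $F$, such that $1-cx$ and $1-dx$ are non-zero $n$-th powers in every factor of $k'\otimes_kF$ whenever $|x|\le r_w$. Now (iii) follows from \eqref{eq:Specialization}.
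\end{proof}

\subsection{Two collections of characters}

Call a pair $(i,j)\in(\Zbb/n)^2$ {\em primitive} if it has order $n$. We shall use the following observation:
\begin{equation}\label{eq:Primitive}
\text{for every }(a,b)\in(\Zbb/n)^2,\text{ there is a primitive pair }(i,j)\text{ with }ia+jb=0.
\end{equation}
Indeed, lift $(a,b)$ to $m(a',b')\in\Zbb^2$ with $a'$ and $b'$ coprime, and take $(i,j)=(b',-a')$.

\begin{prop}\label{prop:Characters}
There exist
\begin{itemize}
\item a finite set $\Lambda=\Lambda'\sqcup\Lambda''$, with $\Lambda'$ and $\Lambda''$ non-empty,
\item an open subset $U\subseteq\Pbb^1_k$ containing $1$, and classes $f_\lambda\in\H^1(U,\Zbb/n)$ for $\lambda\in\Lambda$,
\item a finite set $S$ of places of $k$, and finite places $v_0\in S$ and $v_1\notin S$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item For every algebraically closed field $\bar L\supseteq k$, each $f_\lambda$ has order $n$ in $\H^1(\bar L(t),\Zbb/n)$.
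\item Let $F$ be a finite extension of $k_v$ and $x\in U(F)$. If $v\notin S$, then $f_\lambda(x)=0$ for some $\lambda\in\Lambda'$. If $v\in S$, then $f_\lambda(x)=0$ for some $\lambda\in\Lambda''$.
\item The character $f_\lambda(1)$ has order $n$ over $k_{v_0}$ for all $\lambda\in\Lambda'$, and order $n$ over $k_{v_1}$ for all $\lambda\in\Lambda''$.
\item Let $M\supseteq K$ be a field with a discrete valuation trivial on $k$, with residue field $\kappa$. For every $s\in\Gamma_\kappa$, there is $\lambda\in\Lambda'$ such that $f_\lambda$ is unramified over $M$ and its reduction $\bar f_\lambda$ vanishes at $s$.
\end{enumerate}
\end{prop}
\begin{proof}
{\em The first collection.} Choose a split place $v_0$ and a basis $(\omega_1,\omega_2)$ of the $\Zbb/n$-module $\H^1(k_{v_0},\Zbb/n)$. Four applications of Lemma \ref{lemm:Cover} give characters $\psi_1,\dots,\psi_4$ with pairwise disjoint branch loci, such that
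\begin{equation*}
\psi_1(1)=\psi_3(1)=\omega_1\quad\text{and}\quad\psi_2(1)=\psi_4(1)=\omega_2\quad\text{over }k_{v_0}.
\end{equation*}
Let $(f_\lambda)_{\lambda\in\Lambda'}$ be the family of all characters
\begin{equation*}
i\psi_1+j\psi_2\quad\text{and}\quad i\psi_3+j\psi_4,\qquad (i,j)\text{ primitive}.
\end{equation*}
They satisfy (iii) by construction. They satisfy (i), as one sees by restricting them to the inertia groups at the branch points.

By spreading out, we may choose a finite set $S$ of places, containing $v_0$ and the archimedean places, and two open subschemes $\Ucal,\Ucal'\subseteq\Pbb^1_{\Ocal_S}$ such that:
\begin{itemize}
\item $\psi_1$ and $\psi_2$ extend to classes in $\H^1(\Ucal,\Zbb/n)$;
\item $\psi_3$ and $\psi_4$ extend to classes in $\H^1(\Ucal',\Zbb/n)$;
\item $\Ucal\cup\Ucal'=\Pbb^1_{\Ocal_S}$.
\end{itemize}
The last condition can be met because $R(\psi_1)\cup R(\psi_2)$ and $R(\psi_3)\cup R(\psi_4)$ are disjoint.

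Let $v\notin S$, let $F/k_v$ be finite, and let $x\in\Pbb^1(F)$ lie outside the four branch loci. It extends to an $\Ocal_F$-point of $\Pbb^1_{\Ocal_S}$. Since $\Ocal_F$ is local, this point lies in $\Ucal$ or in $\Ucal'$, say in $\Ucal$. Then $\psi_1(x)$ and $\psi_2(x)$ are unramified, so they are determined by their values at the Frobenius element. By \eqref{eq:Primitive}, we have $i\psi_1(x)+j\psi_2(x)=0$ for some primitive pair $(i,j)$. This proves the first half of (ii).

The proof of (iv) is similar. The inclusion $K\subseteq M$ gives a point of $\Pbb^1_k$ with values in the valuation ring of $M$. It lies in $\Ucal$ or in $\Ucal'$, say in $\Ucal$. Then $\psi_1$ and $\psi_2$ are unramified over $M$, and we apply \eqref{eq:Primitive} to $(\bar\psi_1(s),\bar\psi_2(s))$.

{\em The second collection.} Choose a split place $v_1\notin S$. Lemma \ref{lemm:Cover} gives a character $\psi_5$ such that $\psi_5(1)$ has order $n$ over $k_{v_1}$, together with radii $r_w$. By weak approximation, there is $\varepsilon\in k^\times$ which satisfies $|\varepsilon|_w\le r_w$ for all $w\in S$, and which is so close to $1$ at $v_1$ that $\varepsilon\notin R(\psi_5)$ and $\psi_5(\varepsilon)=\psi_5(1)$ over $k_{v_1}$. Let $(f_\lambda)_{\lambda\in\Lambda''}$ consist of the two pullbacks of $\psi_5$ by the automorphisms
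\begin{equation*}
t\mapsto\varepsilon t\qquad\text{and}\qquad t\mapsto\varepsilon/t
\end{equation*}
of $\Pbb^1_k$. Let $U$ be the complement of $0$, $\infty$, and all the sets $R(f_\lambda)$. It contains $1$.

The two new characters satisfy (i). They both specialize to $\psi_5(\varepsilon)$ at $1$, so they satisfy (iii). Finally, let $v\in S$, let $F/k_v$ be finite, and let $x\in U(F)$. If $|x|\le1$, then $|\varepsilon x|\le r_v$, so $\psi_5(\varepsilon x)=0$. If $|x|\ge1$, then $\psi_5(\varepsilon/x)=0$. This proves the second half of (ii).
\end{proof}

\section{A pencil of torsors under tori}\label{sec:Pencil}

We fix the data of Proposition \ref{prop:Characters} and an index $o\in\Lambda'$. Let $A\in\Br(k)$ be the class with local invariants
\begin{equation}\label{eq:A}
\inv_{v_0}(A)=\frac1n,\qquad\inv_{v_1}(A)=-\frac1n,\qquad\inv_v(A)=0\quad\text{for }v\ne v_0,v_1.
\end{equation}
Put $B:=U\times_k\Gbb_m^\Lambda$, with coordinates $t$ and $u=(u_\lambda)_{\lambda\in\Lambda}$. Define $\alpha_\lambda\in\Br(B)$ by
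\begin{equation}\label{eq:Alpha}
\alpha_\lambda:=\begin{cases}(f_\lambda,u_\lambda)&\text{if }\lambda\in\Lambda',\\ (f_\lambda,u_\lambda)+A&\text{if }\lambda\in\Lambda''.\end{cases}
\end{equation}
Our variety will be obtained by making all the classes $\alpha_\lambda$ equal.

\subsection{Splitting torsors}

Choose a connected finite \'etale Galois cover $\tilde U\to U$, with group $G$, which kills every $f_\lambda$ and whose field of constants splits $A$. Put $C^0:=\Res_{\tilde U/U}\Gbb_m$. It is a $U$-torus with an action of $G$. Let $C^i$ be the $U$-torus of $i$-cochains of $G$ with values in $C^0$. \'Etale locally on $U$, the $G$-module $C^0$ is coinduced from $\Gbb_m$. Hence the sequence
\begin{equation*}
1\to\Gbb_m\to C^0\xrightarrow{d}C^1\xrightarrow{d}C^2\xrightarrow{d}\cdots
\end{equation*}
is exact. Let $Z^i\subseteq C^i$ be the kernel of $d$. Then $Z^1=C^0/\Gbb_m$ is a torus, and $d:C^1\to Z^2$ is a torsor under $Z^1$.

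For a $U$-scheme $V$, an element $z\in Z^2(V)$ is a $2$-cocycle of $G$ with values in $\Ocal(V\times_U\tilde U)^\times$. It has a class $[z]\in\Br(V)$. Up to sign, $[z]$ is the image of $z$ under the composite of the connecting maps
\begin{equation*}
Z^2(V)\to\H^1(V,Z^1)\to\H^2(V,\Gbb_m).
\end{equation*}
The next lemma is well known.

\begin{lemm}\label{lemm:Splitting}
Let $F/k$ be a field extension, fix a point of $U(F)$, and let $z_1,\dots,z_m\in Z^2(F)$ lie above it. Put $V:=\prod_id^{-1}(z_i)$.
\begin{enumerate}
\item The $F$-variety $V$ is a dense open subset of a product $V^c$ of Severi--Brauer varieties of classes $\pm[z_1],\dots,\pm[z_m]$.
\item We have $V(F)\neq\varnothing$ if and only if all the classes $[z_i]$ vanish.
\item The map $\Br(F)\to\Br(V^c)$ is surjective, and its kernel is generated by the classes $[z_i]$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $E$ be the \'etale $F$-algebra of the fibre of $\tilde U\to U$. The fibre of $Z^1$ is the torus $\Res_{E/F}\Gbb_m/\Gbb_m$. It is a dense open subset of the projective space of lines in $E$, on which it acts through its embedding in $\PGL(E)$. Twist this projective space by the torsor $d^{-1}(z_i)$. The result is a Severi--Brauer variety containing $d^{-1}(z_i)$ as a dense open subset. Up to sign, its class is the image of the torsor under $\H^1(F,Z^1)\to\Br(F)$. This proves (i), and (ii) follows because $F$ is infinite.

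Over $\bar F$, the variety $V^c$ is a product of projective spaces. Its geometric Brauer group is zero, and its geometric Picard group is $\Zbb^m$ with trivial Galois action. The Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation*}
\Zbb^m\to\Br(F)\to\Br(V^c)\to\H^1(F,\Zbb^m)=0,
\end{equation*}
in which the $i$-th basis vector is sent to $\pm[z_i]$. This proves (iii).
\end{proof}

\begin{cons}\label{cons:W}
View $f_\lambda$ as a character of $G$, and let $\tilde f_\lambda:G\to\{0,\dots,n-1\}$ be its lift. Define a homomorphism of $U$-tori $e_\lambda:\Gbb_m\to Z^2$ by
\begin{equation*}
e_\lambda(y)(\sigma,\tau):=y^{(\tilde f_\lambda(\sigma)+\tilde f_\lambda(\tau)-\tilde f_\lambda(\sigma\tau))/n}.
\end{equation*}
This is the usual cocycle of the cyclic algebra $(f_\lambda,y)$. By the choice of $\tilde U$, there is also a cocycle $z_A\in Z^2(U)$ of class $A$. Put
\begin{equation*}
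z_\lambda:=e_\lambda(u_\lambda)\quad\text{for }\lambda\in\Lambda',\qquad z_\lambda:=e_\lambda(u_\lambda)z_A\quad\text{for }\lambda\in\Lambda''.
\end{equation*}
Then $z_\lambda\in Z^2(B)$ and $[z_\lambda]=\alpha_\lambda$. Let $W$ be the closed subscheme of $B\times_U(C^1)^{\Lambda\setminus\{o\}}$ defined by the equations
\begin{equation}\label{eq:W}
dc_\lambda=z_\lambda z_o^{-1},\qquad\lambda\in\Lambda\setminus\{o\}.
\end{equation}
The projection $W\to B$ is a torsor under $(Z^1)^{\Lambda\setminus\{o\}}$, so $W$ is smooth and geometrically integral. We let $X$ be a smooth projective compactification of $W$ on which $t$ extends to a morphism $X\to\Pbb^1_k$.

Replacing $z_A$ by $1$ in \eqref{eq:W} defines a $U$-group scheme $Q$. It is a commutative extension of $\Gbb_m^\Lambda$ by $(Z^1)^{\Lambda\setminus\{o\}}$, hence a torus. The equations \eqref{eq:W} are multiplicative in the variables $u_\lambda$ and $c_\lambda$, so $W\to U$ is a torsor under $Q$.
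\end{cons}

By Lemma \ref{lemm:Splitting} (iii), the classes $\alpha_\lambda$ have the same image in $\Br(k(W))$. Since $W$ is smooth and integral, they have the same image in $\Br(W)$. We denote it by $\beta$.

\subsection{The Brauer group}

\begin{prop}\label{prop:Unramified}
The class $\beta$ belongs to $\Br(X)$.
\end{prop}
\begin{proof}
Let $\nu$ be the valuation of $k(X)$ attached to a prime divisor of $X$. Let $\kappa$ be its residue field, and let $\rho\in\Hom(\Gamma_\kappa,\Qbb/\Zbb)$ be the residue of $\beta$. By purity, it suffices to show that $\rho=0$.

Let $s\in\Gamma_\kappa$. By Proposition \ref{prop:Characters} (iv), there is $\lambda\in\Lambda'$ such that $f_\lambda$ is unramified at $\nu$ and $\bar f_\lambda(s)=0$. Since $\beta=(f_\lambda,u_\lambda)$, we have $\rho=\pm\nu(u_\lambda)\bar f_\lambda$. Thus $\rho(s)=0$.
\end{proof}

To compute the algebraic Brauer group, fix a field extension $L/k$ with algebraic closure $\bar L$. Put $F:=L(t,u)$. It is the function field of $B^c:=\Pbb^1_L\times(\Pbb^1_L)^\Lambda$. For a prime divisor $D\subseteq B^c$, let $\partial_D$ be the residue map at $D$, and let
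\begin{equation*}
\Delta_D\subseteq\H^1(L(D),\Qbb/\Zbb)
\end{equation*}
be the finite subgroup generated by the residues $\partial_D(\alpha_\lambda-\alpha_o)$.

\begin{lemm}\label{lemm:Residues}
Let $a\in\Br(F)$ be a class whose image in $\Br(L(X))$ belongs to $\Br(X_L)$. Then $\partial_D(a)\in\Delta_D$ for every prime divisor $D\subseteq B^c$.
\end{lemm}
\begin{proof}
Let $\kappa'$ be the abelian extension of $L(D)$ whose character group is $\Delta_D$. Let $F'$ be the unramified extension, with residue field $\kappa'$, of the completion of $F$ at $D$. Let $\Ocal'$ be its valuation ring. The classes $\alpha_\lambda-\alpha_o$ are unramified over $F'$.

A central simple $F'$-algebra with unramified class extends to an Azumaya $\Ocal'$-algebra. Indeed, it is a matrix algebra over the generic fibre of the lift of a central division $\kappa'$-algebra. Let $V^c$ be the compactification of the generic fibre of $W_L\to B_L$ given by Lemma \ref{lemm:Splitting}. It follows that $V^c_{F'}$ has a smooth projective model over $\Ocal'$ with geometrically integral special fibre $V_0$.

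The local ring of this model at the generic point of $V_0$ is a discrete valuation ring containing $L$, and its fraction field contains $L(X)$. Since $X_L$ is proper, every class in $\Br(X_L)$ is unramified on this ring. Its ramification index over the valuation of $D$ is $1$, so $\partial_D(a)$ vanishes in $\H^1(\kappa'(V_0),\Qbb/\Zbb)$. As $\kappa'$ is algebraically closed in $\kappa'(V_0)$, the character $\partial_D(a)$ already vanishes over $\kappa'$. This means that it lies in $\Delta_D$.
\end{proof}

\begin{lemm}\label{lemm:Geometric}
Let $D\subseteq B^c$ be a prime divisor and $\bar D$ an irreducible component of $D_{\bar L}$. The restriction map $\Delta_D\to\H^1(\bar L(\bar D),\Qbb/\Zbb)$ is injective.
\end{lemm}
\begin{proof}
The constant class $A$ has no residue. If $D$ meets $B_L$, then $\Delta_D=0$. Two cases remain.

Suppose that $D$ is given by $u_\mu=0$ or $u_\mu=\infty$, for some $\mu\in\Lambda$. Then $\alpha_\mu$ has residue $\pm f_\mu$, and the other classes $\alpha_\lambda$ are unramified at $D$. Hence $\Delta_D$ is generated by $f_\mu$. The field $\bar L(\bar D)$ is purely transcendental over $\bar L(t)$, so $f_\mu$ still has order $n$ over it, by Proposition \ref{prop:Characters} (i).

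Suppose that $D$ is the fibre over a closed point $x\in\Pbb^1_L$. Every $u_\lambda$ is a unit at $D$. Hence every element of $\Delta_D$ has the form
\begin{equation*}
\sum_{\lambda\in\Lambda}\rho_\lambda\cup(u_\lambda),\qquad\rho_\lambda\in\H^0(L(x),\Zbb/n(-1)).
\end{equation*}
The Kummer classes of the variables $u_\lambda$ are linearly independent over $\Zbb/n$ in the field $\bar L(\bar D)=\bar L(u)$. If such an element vanishes over this field, then all the $\rho_\lambda$ vanish, and the element is zero.
\end{proof}

\begin{prop}\label{prop:Algebraic}
We have $\Br_1(X_L)=\Br_0(X_L)$.
\end{prop}
\begin{proof}
Let $\gamma\in\Br_1(X_L)$. It is unramified at every discrete valuation of $L(X)$ that is trivial on $F$. By purity and Lemma \ref{lemm:Splitting} (iii), it is the image of a class $a\in\Br(F)$.

Since $\gamma$ vanishes over $\bar L(X)$, the same lemma shows that the image of $a$ in $\Br(\bar L(t,u))$ is an integral linear combination of the classes $\alpha_\lambda-\alpha_o$. Subtract this combination from $a$. This does not change $\gamma$, and now $a$ vanishes over $\bar L(t,u)$.

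For each prime divisor $D\subseteq B^c$, the residue $\partial_D(a)$ therefore vanishes over $\bar L(\bar D)$. It lies in $\Delta_D$ by Lemma \ref{lemm:Residues}, so it is zero by Lemma \ref{lemm:Geometric}. Thus $a\in\Br(B^c)=\Br(L)$.
\end{proof}

\subsection{Local points and the index}

\begin{lemm}\label{lemm:LocalPoints}
We have $W(k_v)\neq\varnothing$ for every place $v$ of $k$.
\end{lemm}
\begin{proof}
By Lemma \ref{lemm:Splitting} (ii), it suffices to find a point of $B(k_v)$ at which all the classes \eqref{eq:Alpha} take the same value. We take $t=1$ and distinguish three cases.
\begin{itemize}
\item If $v\neq v_0,v_1$, take $u_\lambda=1$ for all $\lambda$. Since $A$ vanishes over $k_v$, the common value is $0$.
\item If $v=v_0$, take $u_\lambda=1$ for $\lambda\in\Lambda''$. For $\lambda\in\Lambda'$, choose $u_\lambda$ such that $(f_\lambda(1),u_\lambda)=A$. The common value is $A$.
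\item If $v=v_1$, take $u_\lambda=1$ for $\lambda\in\Lambda'$. For $\lambda\in\Lambda''$, choose $u_\lambda$ such that $(f_\lambda(1),u_\lambda)=-A$. The common value is $0$.
\end{itemize}
The choices in the last two cases are possible because $nA=0$ and the characters concerned have order $n$, by Proposition \ref{prop:Characters} (iii).
\end{proof}

\begin{lemm}\label{lemm:Evaluation}
Let $v$ be a place of $k$, and let $z_v$ be a zero-cycle on $X_{k_v}$. Then
\begin{equation*}
\inv_v\langle\beta,z_v\rangle=\begin{cases}\deg(z_v)/n&\text{if }v=v_0,\\0&\text{otherwise.}\end{cases}
\end{equation*}
\end{lemm}
\begin{proof}
The pairing with $\beta\in\Br(X)$ factors through rational equivalence. By the moving lemma for zero-cycles, we may assume that $z_v$ is a closed point $y$ of $W_{k_v}$. Let $E$ be its residue field, and let $x\in U(E)$ be its image. We have $\beta(y)=\alpha_\lambda(y)$ for every $\lambda\in\Lambda$, and we choose $\lambda$ by means of Proposition \ref{prop:Characters} (ii).

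If $v\notin S$, there is $\lambda\in\Lambda'$ with $f_\lambda(x)=0$, so $\beta(y)=0$. If $v\in S$, there is $\lambda\in\Lambda''$ with $f_\lambda(x)=0$, so $\beta(y)=A_E$. In the latter case,
\begin{equation*}
\inv_v\Cor_{E/k_v}\beta(y)=[E:k_v]\inv_v(A).
\end{equation*}
Since $v_0\in S$ and $v_1\notin S$, the claim follows from \eqref{eq:A}.
\end{proof}

\begin{thm}[Theorem \ref{thm:A}]\label{thm:Main}
The variety $X$ of Construction \ref{cons:W} and the class $\beta$ have all the properties listed in Theorem \ref{thm:A}.
\end{thm}
\begin{proof}
The generic fibre of $X\to\Pbb^1_k$ is birational to $W_K$, which is a torsor under the torus $Q_K$. This torsor becomes trivial over $\bar k(t)$, a field of cohomological dimension $1$. Tori are unirational, so $X$ is geometrically unirational.

Properties (i) and (ii) are Lemma \ref{lemm:LocalPoints} and Proposition \ref{prop:Algebraic}. By Proposition \ref{prop:Unramified} and Lemma \ref{lemm:Evaluation}, the class $\beta$ lies in $\Br(X)$ and pairs to $\delta/n$ with every family of local zero-cycles of degree $\delta$. By global reciprocity, every zero-cycle on $X$ has degree divisible by $n$.

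Conversely, $A$ has order $n$, so it is split by an extension $M/k$ of degree $n$. At the point of $B(M)$ with $t=1$ and all $u_\lambda=1$, the classes $\alpha_\lambda$ vanish. Lemma \ref{lemm:Splitting} (ii) gives $W(M)\neq\varnothing$. Hence the index of $X$ is exactly $n$.
\end{proof}

\section{Group actions and descent}\label{sec:Consequences}

We keep the notations $W$, $Q$, $X$, and $\beta$ of \S\ref{sec:Pencil}.

\subsection{Orbits of codimension one}

\begin{thm}[Theorem \ref{thm:B}]\label{thm:Orbits}
The variety $X$ is stably $k$-birational to a smooth geometrically integral variety with an action of $\GL_N$, for some $N$, all of whose orbits have codimension one. The smooth compactifications of this variety satisfy \textup{(i)}, \textup{(ii)}, and \textup{(iii)} of Theorem \ref{thm:A}.
\end{thm}
\begin{proof}
Choose a surjection $P\to Q_K$, where $P=\Res_{E/K}\Gbb_m$ for an \'etale $K$-algebra $E$. A basis of $E$ embeds $P$ in $\GL_{N,K}$, where $N=[E:K]$. Let $P$ act on $\GL_{N,K}\times_KW_K$ by $p\cdot(g,w):=(gp^{-1},pw)$. This action is free. Let $H$ be its quotient.

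Since $P$ acts transitively on $W_K$, left multiplication makes $H$ a homogeneous space of $\GL_{N,K}$. The quotient map is a torsor under $P$, which is generically trivial by Hilbert's Theorem 90. Hence $H\times_KP$ is $K$-birational to $\GL_{N,K}\times_KW_K$. Both $P$ and $\GL_{N,K}$ are $K$-rational, so $H$ is stably $K$-birational to $W_K$.

Spread $H$ out to a smooth scheme over a dense open subset of $U$, with an action of $\GL_N$ that is transitive on the geometric fibres. Its total space is a smooth geometrically integral $k$-variety, stably $k$-birational to $X$. The orbits of $\GL_N$ are the fibres, which have codimension one.

Finally, the existence of local points, the quotient $\Br_1/\Br_0$, and the index are stable birational invariants of smooth proper varieties. The last assertion thus follows from Theorem \ref{thm:Main}.
\end{proof}

\subsection{Comparing abelian and non-abelian descent}

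Let $M$ be a $k$-group of multiplicative type. Since $X$ is projective, \cite[Theorem 4.1]{LinhTypes} identifies the descent types on $X$ bound by $M$ with the types of Colliot-Th\'el\`ene and Sansuc, that is, with the Galois equivariant homomorphisms $\widehat M\to\operatorname{Pic}(X_{\bar k})$.

\begin{prop}\label{prop:Descent}
The following claims hold.
\begin{enumerate}
\item For every $k$-group $M$ of multiplicative type and every descent type $\tau$ on $X$ bound by $M$, each adelic point of $X$ lifts to an adelic point of some $X$-torsor of descent type $\tau$.
\item There is a torsor $Y\to X$ under $\PGL_m$, for some $m$, such that no twist $Y^\sigma$, with $[\sigma]\in\H^1(k,\PGL_m)$, has a zero-cycle of degree one over every completion of $k$.
\end{enumerate}
\end{prop}
\begin{proof}
By the main theorem of abelian descent \cite[Theorem 6.1.2]{Skorobogatov}, every adelic point orthogonal to $\Br_1(X)$ lifts to an adelic point of a torsor of any prescribed type. By Proposition \ref{prop:Algebraic}, every adelic point of $X$ is orthogonal to $\Br_1(X)$. This proves (i).

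By Gabber's theorem (see \cite[\S4.2]{CTS}), every Brauer class on a projective variety comes from an Azumaya algebra. Let $Y\to X$ be the $\PGL_m$-torsor attached to an Azumaya algebra of class $\beta$. For a cocycle $\sigma$, let $b_\sigma\in\Br(k)$ be the class of the corresponding central simple algebra. The two algebras become isomorphic on $Y^\sigma$, so $\beta=b_\sigma$ in $\Br(Y^\sigma)$.

Suppose that $Y^\sigma$ has a zero-cycle of degree one over every $k_v$. Push these cycles forward to $X$ and apply Lemma \ref{lemm:Evaluation}. We obtain $\sum_v\inv_v(b_\sigma)=1/n$, which contradicts global reciprocity. This proves (ii).
\end{proof}

\end{document}
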